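\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\LH}{\mathfrak{H}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}

\title{Subalgebras of Heyting Arithmetic:\\ Uniform Interpolation and the Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shavrukov characterized the recursively enumerable (r.e.) subalgebras of the provability algebra of Peano arithmetic by a single universal axiom. De Jongh and Visser asked which Heyting algebras embed into the Lindenbaum algebra of Heyting arithmetic. We show that this question has no answer simpler than the definition of embeddability. The class of embeddable r.e.\ Heyting algebras is $\Sigma^1_1$-complete, and for algebras with four generators it is $\Sigma^0_3$-complete. In particular, some four-generated r.e.\ algebra satisfies every universal sentence true in the Lindenbaum algebra, and hence every admissible rule, but does not embed into it. The method resembles one in universal proof theory, where uniform interpolation serves as an invariant that rules out terminating sequent calculi. We prove a uniform interpolation theorem for arithmetical sentences and use it to rule out embeddings.\\

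\noindent\textbf{keywords:} Heyting arithmetic, Uniform interpolation, Heyting algebras, Lindenbaum algebras, Admissible rules
\end{abstract}

\tableofcontents

\section{Introduction}

A finite or infinite list of sentences of a theory determines a propositional theory, namely the set of propositional relations among those sentences that the theory can prove. Asking which propositional theories arise in this way amounts to asking for the subalgebras of the Lindenbaum algebra. The question refines arithmetical completeness, which concerns the equations of that algebra, and admissibility of rules, which concerns its quasi-equations.

In three well-known cases the answer is short:

\vspace{4pt}
\noindent $(i)$ \emph{Classical arithmetic}: every non-trivial countable Boolean algebra embeds into the Lindenbaum algebra of $\PA$, since the latter is atomless.

\vspace{4pt}
\noindent $(ii)$ \emph{Provability algebras}: a non-trivial r.e.\ Magari algebra embeds into the provability algebra of $\PA$ exactly when $\Box a\vee\Box b=1$ implies $a=1$ or $b=1$. This is Shavrukov's theorem \cite{Sha}; see also \cite{Zam}.

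\vspace{4pt}
\noindent $(iii)$ \emph{Self-completed intuitionistic arithmetic}: every r.e.\ Heyting algebra that is prime, i.e., non-trivial and with the disjunction property, embeds into the Lindenbaum algebra of the extension $\HA^*$ of $\HA$ \cite{dJV}.
\vspace{4pt}

Each of these criteria is a universal first-order condition. This paper is about the Lindenbaum algebra $\LH$ of Heyting arithmetic $\HA$ itself.

\subsection*{The Embedding Problem for Heyting Arithmetic}

De Jongh and Visser \cite{dJV} raised the problem of describing the subalgebras of $\LH$; see also the survey of open problems \cite{BV}. Their theorem on $\HA^*$ does not transfer to $\HA$, because $\HA$ has non-derivable admissible rules and every subalgebra of $\LH$ must validate them.

These rules are well understood. They are the admissible rules of intuitionistic propositional logic $\IPC$ \cite{Vis99}, and Iemhoff proved that Visser's rules form a basis for them \cite{Iem01}. The finitely presented case of the embedding problem is also understood. By \cite{dJV} and Ghilardi's work on unification \cite{Ghi}, a finitely presented Heyting algebra embeds into $\LH$ exactly when it is projective. Together with $(ii)$ and $(iii)$, this suggests an answer for all r.e.\ algebras: such an algebra should embed into $\LH$ when it satisfies the universal sentences true in $\LH$. To our knowledge, this has been neither proved nor refuted, and no other criterion has been established.

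\subsection*{Uniform Interpolation as an Invariant}

Pitts \cite{Pitts} constructed uniform interpolants for $\IPC$ by recursion along a terminating sequent calculus; see \cite{vG} for a survey. Iemhoff \cite{Iem19} turned this into a tool for non-existence proofs, and Akbar Tabatabai and Jalali \cite{AJ} extended the tool to all terminating semi-analytic calculi. Their argument has two parts. First, recursion on the well-founded order of the calculus produces one formula that interpolates for all contexts at once. Second, a logic that lacks such formulas can have no calculus of that kind. This excludes, for instance, $\mathsf{K4}$ and $\mathsf{S4}$, where interpolants exist but cannot be chosen uniformly.

Our argument has a similar shape, with an arithmetical embedding in place of the calculus. A sentence can be unfolded along a well-founded order by passing to subsentences and numerical instances, as in a cut-free calculus with the $\omega$-rule. Recursion on this order produces a \emph{propositional} formula that interpolates between all propositional lower and upper bounds of the sentence, relative to suitable parameters. In \cite{AJ} the interpolants are finite because the recursion branches finitely. Our recursion branches infinitely, and finiteness comes from a bound on the nesting of implications. That bound does not depend on the parameters, which is essential for the applications.

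\subsection*{Our Contribution}

We determine the exact complexity of the embedding problem, and thereby answer it in the negative. The index set of the r.e.\ Heyting algebras that embed into $\LH$ is $\Sigma^1_1$-complete. For four generators it is $\Sigma^0_3$-complete. These are precisely the bounds obtained by writing out the definition of an embedding. The criteria in $(ii)$ and $(iii)$ above are $\Pi^0_2$, so nothing like them exists for $\HA$, even for finitely generated algebras. The algebras in our reductions satisfy all universal sentences true in $\LH$, so the suggested answer above is false.

The proof uses several known devices. From arithmetic we take Smory\'nski's gluing of Kripke models \cite{Smo} and the uniform version of de Jongh's theorem \cite{Vis85,dJV}. The ladder of width three in Section \ref{Sec:Ladders} is a standard frame in intermediate logic (cf.\ \cite{CZ}), and our estimate for it is a bounded bisimulation argument in the style of \cite{Vis96}. The self-reference in Lemma \ref{Lem:Quotient} is of the kind used for partially conservative sentences (cf.\ \cite{Lin}). The substitution in Theorem \ref{Thm:Embedding} is modelled on projective unifiers \cite{Ghi}.

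\section{Preliminaries}

We fix notation and state the published results on which the paper depends. For background, see \cite{CZ} on intuitionistic propositional logic and \cite{Smo} on Kripke models of arithmetic.

\subsection{Propositional Theories and Algebras}

\emph{Formulas} are built from propositional variables and the constants $\bot,\top$ by $\wedge,\vee,\to$. We put $\neg\alpha:=\alpha\to\bot$. The empty conjunction is $\top$ and the empty disjunction is $\bot$. The \emph{depth} of a formula is the maximal nesting of $\to$ in it. Up to equivalence in $\IPC$, there are only finitely many formulas of depth at most $k$ in a given finite set of variables. In a Kripke model, $w$ \emph{sees} $w'$ if $w\leq w'$.

Let $V$ be a set of variables and $\Theta$ a set of formulas over $V$. We write $\Theta\vdash\alpha$ if some finite conjunction of members of $\Theta$ implies $\alpha$ in $\IPC$. The formulas over $V$, modulo equivalence provable from $\Theta$, form a Heyting algebra $\Al(V,\Theta)$.

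An \emph{r.e.\ Heyting algebra} is one of the form $\Al(V,\Theta)$ with $\Theta$ recursively enumerable. Here $V$ is either a fixed recursive list of countably many variables or its first $m$ members. In the second case we speak of an algebra \emph{with $m$ generators}. An \emph{index} of the algebra is an r.e.\ index of $\Theta$.

\begin{fact}[see \cite{Rog}]\label{Fact:Recursion}
There is a uniformly recursive sequence of trees $T_e\subseteq\N^{<\omega}$ such that $\{e\mid T_e\text{ has an infinite path}\}$ is $\Sigma^1_1$-complete. The set of indices of cofinite r.e.\ sets is $\Sigma^0_3$-complete.
\end{fact}

Completeness always refers to many-one reductions.

\subsection{Heyting Arithmetic}

The word \emph{sentence}, without qualification, means a sentence of arithmetic. The numeral of $n$ is $\num{n}$. The sentences modulo provable equivalence in $\HA$ form the Heyting algebra $\LH$. An embedding of $\Al(V,\Theta)$ into $\LH$ is given by a substitution $\sigma$ of sentences for the variables in $V$ such that
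\begin{equation}\label{Eq:Emb}
\HA\vdash\sigma(\alpha)\quad\text{iff}\quad\Theta\vdash\alpha,\qquad\text{for all formulas $\alpha$ over $V$.}
\end{equation}
The embedding is \emph{recursive} if $\sigma$ can be chosen recursive.

The \emph{rank} $\rk(\phi)$ of an arithmetical formula is the maximal nesting of $\to$ and $\forall$ in it. Substituting a numeral for a variable does not change the rank.

We use soundness and completeness of $\HA$ for its Kripke models. In each such model we identify the standard numbers with the values of the numerals.

\begin{fact}[Smory\'nski \cite{Smo}]\label{Fact:Smo}
Let $\K$ be a Kripke model of $\HA$, not necessarily rooted. If a new node carrying the standard model $\N$ is placed below all nodes of $\K$, the result is a Kripke model of $\HA$.
\end{fact}

The next fact is due to Visser \cite{Vis85}. It also follows from the embedding theorem of \cite{dJV}, applied to the free Heyting algebra, since $\HA\subseteq\HA^*$.

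\begin{fact}[Uniform de Jongh theorem]\label{Fact:dJ}
There is a recursive sequence $\pi_0,\pi_1,\ldots$ of $\Sigma_1$-sentences such that, for every formula $\delta(z_0,\ldots,z_n)$, we have $\HA\vdash\delta(\pi_0,\ldots,\pi_n)$ iff $\IPC\vdash\delta$.
\end{fact}

Using the truth predicate for $\Sigma_1$-sentences, we fix an arithmetical formula $P(v)$ with $\HA\vdash P(\num{n})\leftrightarrow\pi_n$ for every $n$.

\section{Disjoint Families and Ladders}\label{Sec:Ladders}

In this section we introduce the parameters over which interpolants will be formed. We then describe a family of Kripke models on which formulas of small depth see very little. Fix auxiliary variables $t_0,t_1,\ldots$, and call formulas in these variables \emph{$t$-formulas}.

\begin{dfn}\label{Dfn:Family}
A \emph{disjoint family} in a Heyting algebra is a sequence $(b;a_0,a_1,\ldots)$ such that $b\leq a_n$ for all $n$, and $a_n\wedge a_{n'}=b$ for $n\neq n'$. For a $t$-formula $\alpha$, we write $\alpha[\bar a/b]$ for the result of replacing each $t_n$ by $a_n$ and $\bot$ by $b$. The same terminology applies to formulas modulo $\IPC$ and to sentences modulo $\HA$.
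\end{dfn}

\begin{lem}\label{Lem:Family}
Let $(b;\bar a)$ be a disjoint family and $\alpha$ a $t$-formula.
\begin{enumerate}
\item[$(i)$] If $\IPC\vdash\alpha$, then $\alpha[\bar a/b]=1$.
\item[$(ii)$] Consider the classical valuation in which $t_n$ is the only true variable. If it satisfies $\alpha$, then $a_n\leq\alpha[\bar a/b]$. Otherwise, $a_n\wedge\alpha[\bar a/b]=b$.
\end{enumerate}
\end{lem}
\begin{proof}
The interval $[b,1]$ is closed under $\wedge,\vee,\to$ and is a Heyting algebra with least element $b$. The element $\alpha[\bar a/b]$ is a value of $\alpha$ in this algebra, which gives $(i)$. The map $d\mapsto a_n\wedge d$ is a homomorphism from $[b,1]$ onto the Heyting algebra $[b,a_n]$. It sends $a_n$ to the top element and every other $a_{n'}$ to the bottom element. This gives $(ii)$.
\end{proof}

\begin{dfn}
Let $E\subseteq\N$ be finite and non-empty. An \emph{$E$-model} is a Kripke model for the variables $t_n$, based on a partial order, such that:
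\begin{itemize}
\item every node sees only finitely many nodes;
\item every maximal node forces exactly one variable $t_n$, where $n\in E$ is called its \emph{colour};
\item every other node, called \emph{inner}, forces no variable and sees maximal nodes of at least two colours.
\end{itemize}
We write $\models_E\alpha$ if $\alpha$ is forced at every node of every $E$-model.
\end{dfn}

We reserve $t_0$ as a marker and divide the remaining variables into triples.

\begin{dfn}
For $i,j,n\in\N$ and $\{s,s',s''\}=\{1,2,3\}$ with $s'<s''$, define
\begin{align*}
\nu_{i,0,s}&:=\neg t_{3i+s}, & \nu_{i,j+1,s}&:=\nu_{i,j,s}\to(\nu_{i,j,s'}\vee\nu_{i,j,s''}),\\
\lambda&:=t_0\vee\neg t_0, & \rho_{i,n}&:=\textstyle\bigvee_{j\leq n}\nu_{i,j,1},
\end{align*}
and
\[
h_{i,n}:=\rho_{i,n+1}\wedge(\rho_{i,n}\to\lambda).
\]
\end{dfn}

\begin{lem}\label{Lem:Disjoint}
The following are provable in $\IPC$:
\begin{enumerate}
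\item[$(i)$] $h_{i,n}\wedge h_{i,n'}\to\lambda$, for $n\neq n'$;
\item[$(ii)$] $h_{i,n}\wedge\neg t_{3i+1}\to\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
If $n<n'$, then $h_{i,n}$ implies $\rho_{i,n+1}$ and hence $\rho_{i,n'}$, while $h_{i,n'}$ implies $\rho_{i,n'}\to\lambda$. For $(ii)$, note that $\neg t_{3i+1}$ is a disjunct of $\rho_{i,n}$.
\end{proof}

The formula $h_{i,n}$ is meant to say that the $i$-th ladder has height $n$. The following models make this precise.

\begin{dfn}
Let $J\subseteq\N$ be finite and non-empty, and put
\[
E_J:=\{0\}\cup\{3i+s\mid i\in J,\ s\in\{1,2,3\}\}.
\]
The model $M_J$ has three kinds of nodes.
\begin{itemize}
\item The \emph{marker} is a maximal node of colour $0$.
\item There is a \emph{rung} $(i,j,s)$ for each $i\in J$, $j\in\N$ and $s\in\{1,2,3\}$. We call $j$ its \emph{layer}. It sees itself, the rungs $(i,j-1,s')$ with $s'\neq s$, and the rungs $(i,j',s')$ with $j'\leq j-2$. The rung $(i,0,s)$ is maximal and has colour $3i+s$.
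\item There is a \emph{marked node} $u_{\bar n}$ for each $\bar n\in\N^J$. It sees itself, the marker, and the rungs $(i,j,s)$ with $j\leq n_i$.
\end{itemize}
Inner nodes force no variables. Thus $M_J$ is an $E_J$-model.
\end{dfn}

\begin{lem}\label{Lem:Ladder}
The following hold in $M_J$.
\begin{enumerate}
\item[$(i)$] The formula $\lambda$ fails exactly at the marked nodes. Hence, for any $\alpha$, a marked node forces $\alpha\to\lambda$ iff it does not force $\alpha$.
\item[$(ii)$] For $i\in J$, we have $u_{\bar n}\Vdash h_{i,n}$ iff $n=n_i$.
\item[$(iii)$] If $\min(n_i,2k)=\min(n'_i,2k)$ for all $i\in J$, then $u_{\bar n}$ and $u_{\bar n'}$ force the same formulas of depth at most $k$.
\end{enumerate}
\end{lem}
\begin{proof}
For $(i)$, the marker forces $t_0$, the rungs force $\neg t_0$, and the marked nodes force neither. A marked node sees no other marked node, which gives the second statement.

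For $(ii)$, we show by induction on $j$ that a node fails to force $\nu_{i,j,s}$ iff it sees $(i,j,s)$. The case $j=0$ is clear. By the induction hypothesis, $\nu_{i,j+1,s}$ fails at $w$ iff $w$ sees a node that sees $(i,j,s')$ and $(i,j,s'')$ but not $(i,j,s)$. The only such node is $(i,j+1,s)$. Indeed, marked nodes see all or none of the three rungs $(i,j,\cdot)$, and the rungs of the $i$-th ladder in layers above $j+1$ see all three. Consequently, $u_{\bar n}\Vdash\rho_{i,n}$ iff $n>n_i$. Now apply $(i)$.

For $(iii)$, we first prove:
\begin{itemize}
\item[$(*)$] For fixed $i$, all rungs $(i,j,s)$ with $j\geq 2k+1$ force the same formulas of depth at most $k$.
\end{itemize}
For $k=0$ this holds because inner nodes force no variables. For the step, it suffices to consider $\alpha\to\beta$ with $\alpha,\beta$ of depth at most $k$. A rung $(i,j,s)$ with $j\geq 2k+3$ sees every rung of its ladder in the layers up to $2k+1$. By the induction hypothesis, the other rungs that it sees agree with layer $2k+1$ on $\alpha$ and $\beta$. So $\alpha\to\beta$ fails at $(i,j,s)$ iff some rung of the $i$-th ladder in a layer up to $2k+1$ forces $\alpha$ but not $\beta$. This condition does not depend on $j$ or $s$.

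Now we prove $(iii)$ by induction on $k$. The case $k=0$ is again clear. Suppose that $\min(n_i,2k+2)=\min(n'_i,2k+2)$ for all $i$, and let $\alpha,\beta$ have depth at most $k$. Suppose that $u_{\bar n}$ sees a node $w$ forcing $\alpha$ but not $\beta$. By symmetry, it suffices to find such a node seen by $u_{\bar n'}$.

If $w=u_{\bar n}$, then $u_{\bar n'}$ itself works, by the induction hypothesis. If $u_{\bar n'}$ sees $w$, we are done. Otherwise $w=(i,j,s)$ with $n'_i<j\leq n_i$. Then $n'_i\geq 2k+2$, and the rung $(i,2k+1,s)$ works, by $(*)$.
\end{proof}

\section{Main Theorem and Its Applications}

We now state the main result and derive its consequences. The proof occupies Section \ref{Sec:Proof}.

\begin{thm}[Main Theorem]\label{Thm:Main}
Let $\LH$ be the Lindenbaum algebra of $\HA$.
\begin{enumerate}
\item[$(i)$] The set of indices of r.e.\ Heyting algebras with four generators that embed into $\LH$ is $\Sigma^0_3$-complete.
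\item[$(ii)$] The set of indices of r.e.\ Heyting algebras that embed into $\LH$ is $\Sigma^1_1$-complete.
\end{enumerate}
In both cases, hardness is witnessed by a reduction all of whose values are algebras satisfying every universal first-order sentence true in $\LH$.
\end{thm}

Part $(ii)$ excludes any arithmetical or hyperarithmetical criterion for embeddability. Three natural candidates for a criterion deserve separate mention. The first is the direct analogue of Shavrukov's theorem.

\begin{cor}\label{Cor:Universal}
Some r.e.\ Heyting algebra with four generators satisfies every universal sentence true in $\LH$ and does not embed into $\LH$. In particular, it has the disjunction property and validates every propositional rule admissible in $\HA$.
\end{cor}
\begin{proof}
Apply the reduction in Theorem \ref{Thm:Main}$(i)$ to a negative instance.
\end{proof}

The second candidate is a reduction of the problem to finitely generated algebras.

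\begin{cor}
Some r.e.\ Heyting algebra does not embed into $\LH$, although all of its finitely generated subalgebras do.
\end{cor}
\begin{proof}
All finitely generated subalgebras of $\Al(V,\Theta)$ embed iff, for every $m$, some $m$ sentences satisfy \eqref{Eq:Emb} for the formulas in the first $m$ variables. This is a $\Pi^0_4$ condition on the index, and it is necessary for embeddability. By Theorem \ref{Thm:Main}$(ii)$, it is not sufficient.
\end{proof}

The third candidate is to insist on recursive embeddings.

\begin{cor}
The set of indices of r.e.\ Heyting algebras that embed recursively into $\LH$ is $\Sigma^0_3$-complete. Some r.e.\ Heyting algebra embeds into $\LH$, but not recursively.
\end{cor}
\begin{proof}
To say that a given index computes a total substitution satisfying \eqref{Eq:Emb} is a $\Pi^0_2$ statement, so the set is $\Sigma^0_3$. An algebra with four generators can be presented over all variables by taking the other variables as additional axioms. Every embedding of such an algebra is recursive, so hardness follows from Theorem \ref{Thm:Main}$(i)$. The last statement follows by comparison with Theorem \ref{Thm:Main}$(ii)$.
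\end{proof}

\section{Proof of the Main Theorem}\label{Sec:Proof}

The upper bounds are immediate. Condition \eqref{Eq:Emb} is $\Pi^0_2$ in $\sigma$. The substitution $\sigma$ is a function in general, and a finite object when there are finitely many generators.

For the lower bounds, we first construct uniform interpolants for sentences by recursion on a well-founded order. Next we introduce a class of presentations whose axioms ask for interpolants. Suitable propositional interpolants yield an embedding of such an algebra. Conversely, an embedding yields interpolants of bounded depth. The two reductions then follow by choosing the presentations appropriately.

\subsection{Uniform Interpolation for Sentences}

\begin{thm}\label{Thm:UI}
Let $(b;\bar a)$ be a disjoint family of sentences, and write $\alpha^\sharp$ for $\alpha[\bar a/b]$. Let $E$ be a finite non-empty set such that $\HA\nvdash a_n\to b$ for all $n\in E$. Then one can assign to every sentence $\phi$ a $t$-formula $I\phi$ so that, for all $t$-formulas $\alpha,\beta,\gamma$:
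\begin{enumerate}
\item[$(var)$] $I\phi$ has depth at most $\rk(\phi)$ and contains only variables $t_n$ with $n\in E$;
\item[$(i)$] if $\HA\vdash\alpha^\sharp\to\phi$, then $\models_E\alpha\to I\phi$;
\item[$(ii)$] if $\HA\vdash\phi\to\beta^\sharp$, then $\models_E I\phi\to\beta$;
\item[$(iii)$] if $\gamma$ is a classical tautology and
\[
\HA\vdash\alpha^\sharp\wedge\textstyle\bigwedge_{l\leq r}(\phi_l\to\gamma^\sharp)\to\gamma^\sharp,
\]
then $\models_E\alpha\wedge\bigwedge_{l\leq r}(I\phi_l\to\gamma)\to\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $n\in E$, choose a rooted Kripke model $\K_n$ of $\HA$ whose root forces $a_n$ but not $b$. For a sentence $\chi$, let $E(\chi)$ be the set of $n\in E$ such that the root of $\K_n$ forces $\chi$. Put
\[
\mathrm{all}(\chi):=\bigwedge_{n\in E\setminus E(\chi)}\neg t_n,
\qquad
\mathrm{one}(\chi):=\bigvee_{n\in E(\chi)}t_n.
\]
Order the sentences by the number of their logical symbols. This order is well-founded, and numerical instances lie below a quantified sentence. Define $I$ by recursion. If $\phi$ is atomic, including $\bot$ and $\top$, let $I\phi$ be $\top$ or $\bot$ according as $\phi$ is true or false. Otherwise, put
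\begin{align*}
I(\phi\wedge\psi)&:=I\phi\wedge I\psi,\\
I(\phi\vee\psi)&:=I\phi\vee I\psi,\\
I(\phi\to\psi)&:=(I\phi\to I\psi)\wedge\mathrm{all}(\phi\to\psi),\\
I(\forall v\,\phi(v))&:=\textstyle\bigwedge_{m\in\N}I\phi(\num m)\wedge\mathrm{all}(\forall v\,\phi(v)),\\
I(\exists v\,\phi(v))&:=\textstyle\bigvee_{m\in\N}I\phi(\num m)\vee\mathrm{one}(\exists v\,\phi(v)).
\end{align*}
We verify $(var)$ along with the recursion. All the sentences $\phi(\num m)$ have the same rank, so the formulas $I\phi(\num m)$ have bounded depth and use a fixed finite set of variables. Hence they fall into finitely many classes modulo $\IPC$. The infinite conjunction and disjunction stand for finite ones containing a representative of each class. Since $\mathrm{all}(\chi)$ has depth at most $1$ and $\mathrm{one}(\chi)$ has depth $0$, each clause preserves $(var)$.

Now let $M$ be an $E$-model. Form a first-order Kripke model $M^+$ as follows. Replace each maximal node of colour $n$ by a copy of $\K_n$, and put the standard model at each inner node. We regard $M$ as a subset of $M^+$, identifying a maximal node with the root of its copy. By Fact \ref{Fact:Smo} and induction on the number of nodes that $w$ sees in $M$, every $w\in M$ forces $\HA$ in $M^+$.

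A node of $M^+$ above $w\in M$ is either an inner node of $M$ or lies in one of the copies. Therefore:
\begin{itemize}
\item[$(\dagger)$] $M^+,w\Vdash\phi\to\psi$ iff every inner $w'\geq w$ that forces $\phi$ also forces $\psi$, and every maximal node of $M$ above $w$ has its colour in $E(\phi\to\psi)$.
\end{itemize}
Note also that $M,w\Vdash\mathrm{all}(\chi)$ iff every maximal node of $M$ above $w$ has its colour in $E(\chi)$.

\medskip
\noindent\emph{Claim 1.} For every sentence $\phi$ and every $w\in M$, we have $M^+,w\Vdash\phi$ iff $M,w\Vdash I\phi$.

\medskip
We use induction on the same order. Atomic sentences are decided in $\HA$, and the cases of $\wedge$ and $\vee$ are immediate.

\noindent $\circ$ For $\phi\to\psi$, use $(\dagger)$ and the induction hypothesis. The formula $I\phi\to I\psi$ also imposes a condition at the maximal nodes above $w$. That condition holds automatically when their colours lie in $E(\phi\to\psi)$.

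\noindent $\circ$ For $\forall v\,\phi(v)$, recall that inner nodes have the standard domain. By persistence, $w$ forces this sentence iff it forces every $\phi(\num m)$ and every maximal node of $M$ above $w$ has its colour in $E(\forall v\,\phi(v))$. This is what the interpolant says.

\noindent $\circ$ For $\exists v\,\phi(v)$, first let $w$ be inner. Then $w$ forces the sentence iff it forces some $\phi(\num m)$, and $w$ does not force $\mathrm{one}(\exists v\,\phi(v))$. Next let $w$ be maximal. Then $w$ forces the sentence iff it forces $\mathrm{one}(\exists v\,\phi(v))$. By the induction hypothesis, each of the other disjuncts also implies that $w$ forces the sentence.

\medskip
\noindent\emph{Claim 2.} For every $t$-formula $\alpha$ and every $w\in M$, we have $M^+,w\Vdash\alpha^\sharp$ iff $M,w\Vdash\alpha$.

\medskip
If $w$ is maximal of colour $n$, then it forces $a_n$ but not $b$ in $M^+$, and the claim follows from Lemma \ref{Lem:Family}$(ii)$. For inner $w$, we use induction on $\alpha$. Given any $n\in\N$, the node $w$ sees a maximal node of a colour other than $n$. That node forces neither $b$ nor $a_n$, so $w$ forces neither. This settles the cases $\bot$ and $t_n$. The cases of $\top$, $\wedge$ and $\vee$ are immediate. For an implication, use $(\dagger)$, the induction hypothesis at inner nodes, and the case of maximal nodes.

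\medskip
Since $M^+$ is a model of $\HA$, the two claims give $(i)$ and $(ii)$. For $(iii)$, suppose that $M,w\Vdash\alpha\wedge\bigwedge_l(I\phi_l\to\gamma)$. By Lemma \ref{Lem:Family}$(ii)$, the root of each $\K_n$ forces $\gamma^\sharp$, and hence $\phi_l\to\gamma^\sharp$. By $(\dagger)$ and the two claims, $w$ forces $\alpha^\sharp$ and every $\phi_l\to\gamma^\sharp$ in $M^+$. So it forces $\gamma^\sharp$, and Claim 2 gives $M,w\Vdash\gamma$.
\end{proof}

\begin{exam}
Suppose that none of $a_0,\ldots,a_3$ implies $b$ in $\HA$. Consider the lower bounds $h_{0,2n}^\sharp$ and the upper bounds $(h_{0,2n+1}\to\lambda)^\sharp$, for $n\in\N$. By Lemma \ref{Lem:Disjoint}, each lower bound implies each upper bound. Thus any finitely many of them have an interpolant. However, no sentence $\phi$ lies between all of them. Otherwise $I\phi$ would hold at every $u_{2n}$ and fail at every $u_{2n+1}$ in $M_{\{0\}}$, contrary to Lemma \ref{Lem:Ladder}$(iii)$. Both reductions below elaborate this gap between interpolation and uniform interpolation.
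\end{exam}

\subsection{Systems and Their Embeddings}

We begin by showing that every r.e.\ Heyting algebra embeds into a principal quotient of $\LH$.

\begin{lem}\label{Lem:Quotient}
For every r.e.\ algebra $\Al(V,\Theta)$, there are a sentence $c$ and a substitution $\alpha\mapsto\alpha^*$ of sentences for the variables such that
\[
\HA\vdash c\to\alpha^*\quad\text{iff}\quad\Theta\vdash\alpha,\qquad\text{for all formulas $\alpha$ over $V$.}
\]
\end{lem}
\begin{proof}
Identify formulas with their codes, and take a new variable $z_\alpha$ for each formula $\alpha$ over $V$. For a formula $\delta$ in the new variables, let $\delta^P$ be the result of replacing each $z_\alpha$ by $P(\num\alpha)$. Let $\Delta_n$ be the finite set consisting of:
\begin{itemize}
\item $z_\bot\leftrightarrow\bot$ and $z_\top\leftrightarrow\top$;
\item $z_{\alpha\circ\beta}\leftrightarrow(z_\alpha\circ z_\beta)$, for all $\alpha,\beta<n$ and $\circ\in\{\wedge,\vee,\to\}$;
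\item $z_\theta$, for all $\theta<n$ that are enumerated into $\Theta$ within $n$ steps.
\end{itemize}
The sets $\Delta_n$ increase with $n$ and are primitive recursive in $n$. Their members have only finitely many shapes. Writing the three clauses with $P$ and bounded quantifiers therefore gives an arithmetical formula $B(v)$ such that $\HA\vdash B(\num n)\leftrightarrow\bigwedge\Delta_n^P$ for each $n$.

Call a number $u$ \emph{bad for} a sentence $\chi$ if $u$ codes an $\HA$-proof of $\chi\to P(\num\alpha)$ for some $\alpha$ such that $\Delta_u\nvdash z_\alpha$. Derivability in $\IPC$ is primitive recursive, and so is this relation. By the diagonal lemma, there is a sentence $c$ with
\[
\HA\vdash c\leftrightarrow\forall v\,\big(\text{no $u<v$ is bad for $c$}\to B(v)\big).
\]
We claim that no number is bad for $c$. Otherwise, let $m$ be the least one, and let $\alpha$ be the corresponding formula. Provably in $\HA$, the antecedent above is equivalent to $v\leq\num m$. So $\HA\vdash c\leftrightarrow\bigwedge\Delta_m^P$, and hence $\HA\vdash\bigwedge\Delta_m^P\to P(\num\alpha)$. Fact \ref{Fact:dJ} gives $\Delta_m\vdash z_\alpha$, a contradiction.

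It follows that $\HA+c$ proves $B(\num n)$ for every $n$. For a variable $p\in V$, put $p^*:=P(\num p)$. By induction on $\alpha$, the theory $\HA+c$ proves $\alpha^*\leftrightarrow P(\num\alpha)$. In particular, it proves $\theta^*$ for every $\theta\in\Theta$, which gives one direction.

Conversely, suppose that $\HA\vdash c\to\alpha^*$. Let $u$ code a proof of $c\to P(\num\alpha)$. Since $u$ is not bad, $\Delta_u\vdash z_\alpha$. Substituting $\beta$ for each $z_\beta$ turns the members of $\Delta_u$ into theorems of $\IPC$ and members of $\Theta$. Hence $\Theta\vdash\alpha$.
\end{proof}

Next we fix an infinite disjoint family of formulas in three variables $p,q,y$. Put
\[
\tau_0:=\neg p\wedge\neg q,\qquad\tau_1:=p\wedge q,\qquad\tau_2:=p\wedge\neg q,\qquad\tau_3:=\neg p\wedge q.
\]
Let $\eta_n$ be the result of replacing $t_0,\ldots,t_3$ by $\tau_0,\ldots,\tau_3$ in $h_{0,n}$. For the rest of the paper, let
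\[
b:=\tau_0\vee\neg\tau_0,\qquad a_n:=b\vee(y\wedge\eta_n).
\]
By Lemma \ref{Lem:Disjoint}$(i)$, this is a disjoint family modulo $\IPC$. For a $t$-formula $\alpha$, we write $\alpha^\flat$ for $\alpha[\bar a/b]$, which is a formula in $p,q,y$.

\begin{dfn}
A \emph{system} $S$ consists of:
\begin{itemize}
\item a set $X$ of variables other than $p,q,y$, and a set $Z\subseteq\N$;
\item a set of \emph{prohibitions} $(g,x)$, where $g$ is a $t$-formula and $x\in X$;
\item a set of \emph{demands} $(g,F)$, where $g$ is a $t$-formula and $F\subseteq X$ is finite and non-empty.
\end{itemize}
Its theory $\Theta_S$ has the following axioms:
\begin{enumerate}
\item[(A0)] $a_n\to b$, for $n\in Z$;
\item[(A1)] $\lambda^\flat\to x$, for $x\in X$;
\item[(A2)] $g^\flat\wedge x\to\lambda^\flat$, for each prohibition $(g,x)$;
\item[(A3)] $g^\flat\wedge\bigwedge_{x\in F}(x\to\lambda^\flat)\to\lambda^\flat$, for each demand $(g,F)$.
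\end{enumerate}
We put $\Al_S:=\Al(\{p,q,y\}\cup X,\Theta_S)$. The system is \emph{r.e.} if $\Theta_S$ is.

A \emph{solution} of $S$ is a family $(e_x)_{x\in X}$ of $t$-formulas such that $\{\neg t_n\mid n\in Z\}$ proves:
\begin{enumerate}
\item[(S1)] $\lambda\to e_x$, for each $x\in X$;
\item[(S2)] $g\wedge e_x\to\lambda$, for each prohibition $(g,x)$;
\item[(S3)] $g\to e_x$ for at least one $x\in F$, for each demand $(g,F)$.
\end{enumerate}
The family need not be recursive.
\end{dfn}

\begin{thm}\label{Thm:Embedding}
If an r.e.\ system $S$ has a solution, then $\Al_S$ embeds into $\LH$.
\end{thm}
\begin{proof}
Take $c$ and $(\cdot)^*$ from Lemma \ref{Lem:Quotient}, applied to $\Theta_S$. First define
\[
\sigma(p):=p^*,\qquad\sigma(q):=q^*,\qquad\sigma(y):=c\wedge y^*.
\]
For a $t$-formula $\alpha$, write $\widehat\alpha$ for $\sigma(\alpha^\flat)$.

The variable $y$ does not occur in $b$ or $\eta_n$. So $\sigma(b)=b^*$ and $\sigma(a_n)=b^*\vee(c\wedge y^*\wedge\eta_n^*)$. For $n\in Z$ we have $\HA\vdash c\to(a_n^*\to b^*)$, and hence $\HA\vdash\sigma(a_n\to b)$. Thus $\sigma$ validates (A0). Since $(\neg t_n)^\flat$ is $a_n\to b$, Lemma \ref{Lem:Family}$(i)$ shows that $\HA\vdash\widehat\alpha$ whenever $\{\neg t_n\mid n\in Z\}\vdash\alpha$. In particular, this applies to the formulas in (S1)--(S3).

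For $x\in X$, define
\[
\sigma(x):=(c\wedge x^*)\vee\big(\widehat{e_x}\wedge(c\to x^*)\big).
\]
Under the assumption $c$, the substitutions $\sigma$ and $(\cdot)^*$ are provably equivalent on every variable. Hence
\begin{equation}\label{Eq:Agree}
\HA+c\vdash\sigma(\alpha)\leftrightarrow\alpha^*,\qquad\text{for every formula $\alpha$.}
\end{equation}
So $\HA+c$ proves the $\sigma$-image of every axiom of $\Theta_S$. We check that $\HA$ proves these images without $c$, reasoning in $\HA$.

\noindent $\circ$ For (A1), assume $\widehat\lambda$. Then $\widehat{e_x}$ holds by (S1). Under $c$, axiom (A1) and \eqref{Eq:Agree} give $x^*$, so $c\to x^*$ holds. This is the second disjunct of $\sigma(x)$.

\noindent $\circ$ For (A2), assume $\widehat g$ and $\sigma(x)$. If the first disjunct of $\sigma(x)$ holds, then $c$ holds, and we get $\widehat\lambda$ from (A2) under $c$. If the second holds, we get $\widehat\lambda$ from (S2).

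\noindent $\circ$ For (A3), assume $\widehat g$, and assume $\sigma(x)\to\widehat\lambda$ for all $x\in F$. Using (A3) under $c$, we get $c\to\widehat\lambda$. Using (A1) under $c$, we then get $c\to x^*$ for every $x\in F$. For the variable $x\in F$ supplied by (S3), we also have $\widehat{e_x}$. Thus $\sigma(x)$ holds, and $\widehat\lambda$ follows.

Therefore $\Theta_S\vdash\alpha$ implies $\HA\vdash\sigma(\alpha)$. Conversely, if $\HA\vdash\sigma(\alpha)$, then $\HA\vdash c\to\alpha^*$ by \eqref{Eq:Agree}, and so $\Theta_S\vdash\alpha$.
\end{proof}

A \emph{finite subsystem} of $S$ has the same set $X$, but only finitely many of the elements of $Z$, of the prohibitions and of the demands.

\begin{cor}\label{Cor:Local}
Let $S$ be an r.e.\ system in which every finite subsystem has a solution. Then $\Al_S$ satisfies every universal sentence true in $\LH$.
\end{cor}
\begin{proof}
Suppose that a universal sentence fails in $\Al_S$ at some tuple of formulas. Its matrix contains finitely many equations. Those that hold of the tuple in $\Al_S$ already hold in $\Al_{S_0}$, for some finite subsystem $S_0$. The others fail in $\Al_{S_0}$ too, since $\Al_S$ is a quotient of $\Al_{S_0}$. So the universal sentence fails in $\Al_{S_0}$, which embeds into $\LH$ by Theorem \ref{Thm:Embedding}.
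\end{proof}

We turn to the converse direction. To apply Theorem \ref{Thm:UI}, we must know that a system collapses no more of the family $\bar a$ than it is told to.

\begin{lem}\label{Lem:Alive}
For every system $S$ and every $n\notin Z$, we have $\Theta_S\nvdash a_n\to b$.
\end{lem}
\begin{proof}
Take the part of $M_{\{0\}}$ seen by the marked node $u_n$. Make $p$ true exactly at the maximal nodes of colours $1$ and $2$, and $q$ true exactly at those of colours $1$ and $3$. Make $y$ and all variables in $X$ true everywhere.

For $s\leq 3$, the formula $\tau_s$ now holds exactly where $t_s$ does. By Lemma \ref{Lem:Ladder}, $b$ fails only at the root $u_n$, and the root forces $\eta_{n'}$ iff $n'=n$. Hence $a_n$ holds everywhere, and $a_{n'}\to b$ holds everywhere for $n'\neq n$. In particular, (A0) holds and $a_n\to b$ fails.

Whether or not $n=0$, the formula $\lambda^\flat=a_0\vee(a_0\to b)$ holds everywhere. So (A2) and (A3) hold. Finally, (A1) holds by the choice of the valuation.
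\end{proof}

\begin{thm}\label{Thm:Obstruction}
Let $\sigma$ be an embedding of $\Al_S$ into $\LH$. Let $J$ be finite and non-empty with $E_J\cap Z=\emptyset$. Then there are $t$-formulas $I_x$, for $x\in X$, of depth at most $\rk(\sigma(x))$, such that for every marked node $u$ of $M_J$:
\begin{enumerate}
\item[$(i)$] if $(g,x)$ is a prohibition and $u\Vdash g$, then $u\nVdash I_x$;
\item[$(ii)$] if $(g,F)$ is a demand and $u\Vdash g$, then $u\Vdash I_x$ for some $x\in F$.
\end{enumerate}
\end{thm}
\begin{proof}
The sentences $\sigma(b)$ and $\sigma(a_n)$ form a disjoint family. By Lemma \ref{Lem:Alive} and \eqref{Eq:Emb}, we have $\HA\nvdash\sigma(a_n)\to\sigma(b)$ for $n\in E_J$. Apply Theorem \ref{Thm:UI} to this family with $E=E_J$, so that $\alpha^\sharp=\sigma(\alpha^\flat)$. Put $I_x:=I\sigma(x)$.

For a prohibition $(g,x)$, axiom (A2) gives $\HA\vdash\sigma(x)\to(g\to\lambda)^\sharp$. By Theorem \ref{Thm:UI}$(ii)$, the formula $I_x\to(g\to\lambda)$ holds throughout $M_J$. As $u\nVdash\lambda$, we get $(i)$.

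For a demand $(g,F)$, apply Theorem \ref{Thm:UI}$(iii)$ to axiom (A3), with $\gamma=\lambda$. It shows that $g\wedge\bigwedge_{x\in F}(I_x\to\lambda)\to\lambda$ holds throughout $M_J$. If $u\Vdash g$, then $u\nVdash I_x\to\lambda$ for some $x\in F$. By Lemma \ref{Lem:Ladder}$(i)$, this means $u\Vdash I_x$.
\end{proof}

\subsection{Finitely Generated Case}

We now prove Theorem \ref{Thm:Main}$(i)$. For $i\in\N$ and $\varepsilon\in\{0,1\}$, put
\[
g_{i,\varepsilon}:=h_{i,2i+\varepsilon}\wedge\bigwedge_{j<i}\neg t_{3j+1}.
\]
Given an r.e.\ set $W$, let $S_W$ be the system with $X=\{x\}$ and $Z=\{3i+1\mid i\in W\}$. Its prohibitions are $(g_{i,1},x)$ and its demands are $(g_{i,0},\{x\})$, for all $i\in\N$. The algebra $\Al_{S_W}$ has the four generators $p,q,y,x$, and an index for it is computable from an index of $W$.

Informally, the $i$-th ladder forces the sentence interpreting $x$ to have rank greater than $i$, unless that ladder is collapsed by enumerating $i$ into $W$.

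\begin{thm}\label{Thm:FG}
The algebra $\Al_{S_W}$ embeds into $\LH$ iff $W$ is cofinite. For every r.e.\ set $W$, it satisfies all universal sentences true in $\LH$.
\end{thm}
\begin{proof}
First, $\IPC\vdash g_{i,0}\wedge g_{i',1}\to\lambda$ for all $i,i'$. For $i=i'$, this is Lemma \ref{Lem:Disjoint}$(i)$. For $i\neq i'$, let $j$ be the smaller index. One of the two formulas has a conjunct $h_{j,n}$ and the other has the conjunct $\neg t_{3j+1}$, so Lemma \ref{Lem:Disjoint}$(ii)$ applies. Consequently, for every finite set $Q$, the formula
\[
e_Q:=\lambda\vee\bigvee_{i\in Q}g_{i,0}
\]
satisfies (S1) and (S2), and it satisfies (S3) for the demands with index in $Q$. All of this is provable in $\IPC$ alone. So every finite subsystem has a solution, and the second statement follows from Corollary \ref{Cor:Local}.

Suppose that $W$ is cofinite, and take $Q=\N\setminus W$. For $i\in W$, Lemma \ref{Lem:Disjoint}$(ii)$ shows that $\neg t_{3i+1}$ proves $g_{i,0}\to\lambda$, and hence $g_{i,0}\to e_Q$. Thus $e_Q$ is a solution of $S_W$, and Theorem \ref{Thm:Embedding} gives an embedding.

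Conversely, let $\sigma$ be an embedding and put $k:=\rk(\sigma(x))$. Suppose that some $i\geq k$ is not in $W$. Then $E_{\{i\}}\cap Z=\emptyset$, so Theorem \ref{Thm:Obstruction} applies with $J=\{i\}$. In $M_{\{i\}}$, the variables $t_{3j+1}$ with $j<i$ are false everywhere. By Lemma \ref{Lem:Ladder}$(ii)$, we have $u_{2i}\Vdash g_{i,0}$ and $u_{2i+1}\Vdash g_{i,1}$. Hence $u_{2i}\Vdash I_x$ and $u_{2i+1}\nVdash I_x$. But $I_x$ has depth at most $k$ and $2i\geq 2k$, which contradicts Lemma \ref{Lem:Ladder}$(iii)$. Therefore $W$ contains every $i\geq k$.
\end{proof}

With Fact \ref{Fact:Recursion}, this proves Theorem \ref{Thm:Main}$(i)$.

\subsection{General Case}

It remains to prove Theorem \ref{Thm:Main}$(ii)$. Let $T\subseteq\N^{<\omega}$ be a recursive tree. Call a tuple $(n_0,\ldots,n_r)$ \emph{blocked} if $T$ contains no sequence $(m_0,\ldots,m_r)$ with $m_i\leq n_i$ for all $i\leq r$. This property is decidable, uniformly in $T$.

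Let $S_T$ be the system with $X=\{x_0,x_1,\ldots\}$ and $Z=\emptyset$. Its prohibitions are $(h_{i,2n+1},x_i)$, for all $i,n\in\N$. Its demands are
\[
\Big(\bigwedge_{i\leq r}h_{i,2n_i},\ \{x_0,\ldots,x_r\}\Big),\qquad\text{for all blocked tuples $(n_0,\ldots,n_r)$.}
\]
An index of $\Al_{S_T}$ is computable from a recursive index of $T$. The point of the construction is that the ranks of the sentences interpreting $x_0,x_1,\ldots$ must bound a path through $T$.

\begin{thm}\label{Thm:General}
The algebra $\Al_{S_T}$ embeds into $\LH$ iff $T$ has an infinite path. For every recursive tree $T$, it satisfies all universal sentences true in $\LH$.
\end{thm}
\begin{proof}
For any function $f\colon\N\to\N$, put
\[
e^f_{x_i}:=\lambda\vee\bigvee_{n<f(i)}h_{i,2n}.
\]
These formulas satisfy (S1), and they satisfy (S2) by Lemma \ref{Lem:Disjoint}$(i)$. They satisfy (S3) for the demand of $(n_0,\ldots,n_r)$ whenever $n_i<f(i)$ for some $i\leq r$. A sufficiently large constant function therefore solves any given finite subsystem. The second statement follows from Corollary \ref{Cor:Local}.

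Suppose that $f$ is an infinite path through $T$. If $(n_0,\ldots,n_r)$ is blocked, then $n_i<f(i)$ for some $i\leq r$, because $(f(0),\ldots,f(r))\in T$. So the formulas $e^f_{x_i}$ form a solution of $S_T$, and Theorem \ref{Thm:Embedding} gives an embedding.

Conversely, let $\sigma$ be an embedding and put $k_i:=\rk(\sigma(x_i))$. We claim that no tuple $(k_0,\ldots,k_r)$ is blocked. Suppose that one is. Apply Theorem \ref{Thm:Obstruction} with $J=\{0,\ldots,r\}$, and let $\bar n:=(2k_0,\ldots,2k_r)$.

By Lemma \ref{Lem:Ladder}$(ii)$, the node $u_{\bar n}$ forces $\bigwedge_{i\leq r}h_{i,2k_i}$. The corresponding demand gives $u_{\bar n}\Vdash I_{x_i}$ for some $i\leq r$. Let $\bar n'$ be obtained from $\bar n$ by changing the $i$-th entry to $2k_i+1$. Since $I_{x_i}$ has depth at most $k_i$, Lemma \ref{Lem:Ladder}$(iii)$ gives $u_{\bar n'}\Vdash I_{x_i}$. But $u_{\bar n'}$ forces $h_{i,2k_i+1}$, contrary to the prohibition $(h_{i,2k_i+1},x_i)$. This proves the claim.

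The sequences in $T$ that are bounded pointwise by $k_0,k_1,\ldots$ form a finitely branching subtree. By the claim, this subtree has nodes of every length. By K\"onig's lemma, it has an infinite path.
\end{proof}

With Fact \ref{Fact:Recursion}, this completes the proof of Theorem \ref{Thm:Main}.

\begin{rem}
The proof applies without change to every r.e.\ extension of $\HA$ in the same language that satisfies Facts \ref{Fact:Smo} and \ref{Fact:dJ}.
\end{rem}

\section{Conclusion and Future Work}

We have shown that embeddability into the Lindenbaum algebra of $\HA$ is $\Sigma^1_1$-complete for r.e.\ Heyting algebras, and $\Sigma^0_3$-complete for those with four generators. This settles the embedding problem negatively. We give no structural description of all subalgebras, and the theorem shows that any description must be as complex as the definition itself.

The reason is an invariant that admissible rules do not detect. Over a disjoint family, every sentence has a propositional uniform interpolant whose depth is bounded by the rank of the sentence. As in \cite{AJ}, the interpolant is built by well-founded recursion, and its absence proves that the desired object does not exist.

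Several questions remain. We have not determined the complexity for two or three generators, or for algebras with a decidable word problem. It would also be interesting to treat $\HA$ with Markov's principle or with Church's thesis, where our use of Smory\'nski's construction would need a replacement.

\end{document}
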